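\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newcommand{\car}{\curvearrowright}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Solid ergodicity for coinduced actions via resampling]{Solid ergodicity for coinduced actions via resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short probabilistic proof of Drimbe's theorem that coinduction from $\Sigma$ to $\Gamma$ preserves solid ergodicity when $g\Sigma g^{-1}\cap\Sigma$ is amenable for all $g\notin\Sigma$. The tools are Kolmogorov's zero-one law and the Hoeffding decomposition of a product space. No von Neumann algebras are used, and the Chifan--Ioana theorem is reproved as a special case. We also determine the exact condition on stabilizers that the theorem requires when the action of $\Sigma$ is not free.
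\end{abstract}

\maketitle

\section{Introduction}

A probability measure preserving (p.m.p.) action $\Gamma\car(X,\mu)$ of a countable group has an {\it orbit equivalence relation} $\mathcal R_{\Gamma\car X}=\{(x,gx)\mid x\in X,\ g\in\Gamma\}$. Following \cite{Ga10}, this relation is called {\it solidly ergodic} if, for each subequivalence relation $\mathcal S$, the space $X$ splits into one $\mathcal S$-invariant set on which $\mathcal S$ is amenable and at most countably many on which $\mathcal S$ is ergodic and non-amenable.

I. Chifan and A. Ioana proved that Bernoulli actions have this property \cite{CI08}; see also \cite{Ho11}. For exact groups it also follows from earlier work of N. Ozawa \cite{Oz04}. R. Boutonnet treated Gaussian actions \cite{Bo12}, and D. Drimbe showed that the property passes to a large class of coinduced actions \cite[Theorem A]{Dr20}. The proofs in \cite{CI08,Bo12,Dr20} rely on S. Popa's deformation/rigidity theory. For Bernoulli actions there are now also entropy proofs, due to E. Cs\'oka, P. Mester and G. Pete for free groups \cite{CMP25} and to M. Fr\k{a}czyk for exact groups \cite{Fr25}. These give stronger, quantitative conclusions for those groups.

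Our goal is an elementary proof of Drimbe's theorem, for arbitrary countable groups. We first fix the notation for coinduction.

\begin{definition}\label{def}
For countable groups $\Sigma<\Gamma$, put $I=\Gamma/\Sigma$ and let $o\in I$ be the trivial coset. Choose representatives $\phi(i)\in i$ with $\phi(o)=e$, and put $c(g,i)=\phi(gi)^{-1}g\phi(i)\in\Sigma$. The action {\it coinduced} from a p.m.p. action $\Sigma\car(X_0,\mu_0)$ is the action of $\Gamma$ on $(X,\mu)=(X_0,\mu_0)^I$ given by
$$(gx)_{gi}=c(g,i)\,x_i.$$
Up to conjugacy, it does not depend on the representatives.
\end{definition}

\begin{main}\label{A}
Let $\Sigma$ be a proper subgroup of a countable group $\Gamma$, and assume that $g\Sigma g^{-1}\cap\Sigma$ is amenable whenever $g\notin\Sigma$. Let $\Gamma\car(X,\mu)$ be coinduced from a p.m.p. action $\Sigma\car(X_0,\mu_0)$. Then the following are equivalent:
\begin{enumerate}
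\item $\mathcal R_{\Sigma\car X_0}$ is solidly ergodic, and almost every point of $X_0$ that is not an atom has amenable stabilizer in $\Sigma$.
\item $\mathcal R_{\Gamma\car X}$ is solidly ergodic.
\end{enumerate}
\end{main}

If $\Sigma=\Gamma$, the two actions coincide and there is nothing to prove. If $\Sigma$ is trivial, then (1) always holds, and we recover the solid ergodicity of Bernoulli actions.

The implication (1)$\Rightarrow$(2) is \cite[Theorem A]{Dr20}, except that the statement printed there does not mention stabilizers. Its proof uses $L^\infty(X_0)\rtimes\Sigma$ as the von Neumann algebra of $\mathcal R_{\Sigma\car X_0}$. This is legitimate for free actions, and for them our condition on stabilizers is automatic. For non-free actions the printed statement can fail, as the next example shows. Since Theorem \ref{A} is an equivalence, it covers every case, free or not, in which the printed statement is true.

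\begin{example}
Let $\Sigma=\mathbb F_2$ act trivially on $X_0=[0,1]$ and let $\Gamma=\Sigma*\mathbb Z$, so that $g\Sigma g^{-1}\cap\Sigma=\{e\}$ for $g\notin\Sigma$. The relation $\mathcal R_{\Sigma\car X_0}$ is equality, hence solidly ergodic. But $\Sigma$ acts essentially freely on $X$, so $\mathcal R_{\Sigma\car X}$ is non-amenable. It also preserves the coordinate $x_o$, so it has no ergodic component of positive measure. Thus $\mathcal R_{\Gamma\car X}$ is not solidly ergodic.
\end{example}

{\bf Comments on the proof.} We have to show that a subrelation is amenable if it preserves a function $f$ with null fibres. There are two cases.
\begin{itemize}
\item On some non-null set, $f$ is a function of finitely many coordinates. Then the subrelation fixes a smallest such set of coordinates, and the hypotheses on $\Sigma$ apply directly.
\item Otherwise, by the zero-one law, resampling an arbitrarily small proportion of the coordinates almost surely changes $f$. The Hoeffding weights of the resampled function then form a Reiter sequence.
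\end{itemize}
This avoids the free product deformation, weak containment of bimodules and intertwining-by-bimodules. It also avoids the main input of \cite{CI08,Dr20}, which is the theorem of \cite{Io06,IPV10} locating the subalgebras on which the deformation converges uniformly. The place of that theorem is taken by Lemma \ref{zeroone}, whose proof is one paragraph.

Several of the ideas have earlier sources. Resampling is the probabilistic form of Ioana's tensor length deformation \cite{Io06}; see \cite[Section 3]{Zh26} for a recent use of this description. Proposition \ref{noise} is a commutative counterpart of Popa's spectral gap argument \cite{Po06}, as applied in \cite{CI08,Bo12}. Hoeffding weights are the spectral sample of noise sensitivity theory \cite{BKS99}, and the same decomposition is used to prove spectral gap in \cite{KT08} and \cite[Proposition B]{Dr20}. Passing to a minimal finite set of coordinates follows \cite{Dr20}, where \cite[Lemma 2.8(2)]{DHI16} plays the role of our Lemma \ref{meet}. Finally, Lemma \ref{zeroone} adapts the classical zero-one law proof of Sierpi\'nski's theorem that free ultrafilters are not measurable \cite{Si38}.

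{\bf Organization of the paper.} Section 2 puts standard facts on amenability in the form we need. Section 3 contains the resampling arguments, and Section 4 deduces Theorem \ref{A}.

\section{Preliminaries}

\subsection{Terminology}
Probability spaces are standard and may have atoms. Sets and maps are Borel, and null sets are discarded when convenient.

A countable measure preserving equivalence relation $\mathcal S$ is {\it amenable} if there are Borel families $\lambda_n^x\in\Prob([x]_{\mathcal S})$ such that $\|\lambda_n^x-\lambda_n^{x'}\|_1\to0$ for almost all $(x,x')\in\mathcal S$. Amenability passes to subrelations, to restrictions, from a set to its saturation, and to countable unions of invariant sets; see \cite{KM04}. In particular, there is a largest invariant set on which $\mathcal S$ is amenable, and it contains every $B$ for which $\mathcal S|_B$ is amenable.

In this section, $\Gamma\car(X,\mu)$ is any p.m.p. action and $\Gamma_x$ is the stabilizer of $x$. We consider functions $f:Z\to[0,1]$ defined on non-null sets $Z\subset X$. An equality $f(x)=f(x')$ always includes the assertion that $x,x'\in Z$. We call $f$ {\it diffuse} if all its fibres are null, and we put
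$$Z_g=Z_g(f)=\{x\mid f(gx)=f(x)\},\qquad \mathcal R_f=\{(x,gx)\mid g\in\Gamma,\ x\in Z_g\}.$$
Thus $\mathcal R_f$ is an equivalence relation on $Z$. The next lemma is a local form of part of \cite[Proposition 6]{CI08}.

\begin{lemma}\label{criterion}
If $\mathcal R_{\Gamma\car X}$ is solidly ergodic, then $\mathcal R_f$ is amenable for every diffuse $f$. Conversely, if for every diffuse $f$ the relation $\mathcal R_f$ is amenable on some non-null set, then $\mathcal R_{\Gamma\car X}$ is solidly ergodic.
\end{lemma}

{\it Proof.} For the first assertion, extend $\mathcal R_f$ by equality outside $Z$. Since $f$ is invariant and diffuse, $Z$ contains no ergodic component of positive measure. Hence $Z$ lies in the amenable part.

For the second, take a subrelation $\mathcal S$. Remove the largest invariant set on which it is amenable, and then the remaining atoms of the algebra of invariant sets. Suppose that the rest, $Z$, is non-null. Repeated halving of invariant sets gives an $\mathcal S$-invariant diffuse $f:Z\to[0,1]$. Then $\mathcal S|_Z\subset\mathcal R_f$ is amenable on a non-null subset of $Z$, a contradiction.
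\hfill$\blacksquare$

\subsection{Reiter sequences}
Let $D$ be a countable $\Gamma$-set. A {\it Reiter sequence for $f$ on $D$} is a sequence of maps $m_n:Z\to\Prob(D)$ such that
\begin{equation}\label{reiter}
\int_{Z_g}\|m_n(gx)-g\,m_n(x)\|_1\,d\mu(x)\to0,\quad\text{for all }g\in\Gamma.
\end{equation}
The conditions below are standard ways of saying that the groupoid $\{(g,x)\mid x\in Z_g\}$ is amenable \cite{AR00}. We include the verification for completeness.

\begin{lemma}\label{amenable}
The following are equivalent:
\begin{enumerate}[(a)]
\item $f$ has a Reiter sequence on $\Gamma$, with the left translation action.
\item $f$ has a Reiter sequence on some countable $\Gamma$-set $D$ with amenable stabilizers.
\item $\mathcal R_f$ is amenable and $\Gamma_x$ is amenable for almost every $x\in Z$.
\end{enumerate}
\end{lemma}

{\it Proof.} Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Clearly (a) implies (b).

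(b)$\Rightarrow$(a). On each orbit $\Gamma d_0\subset D$ put $\theta_k(d)=s_d\beta_k\in\Prob(\Gamma)$, where $s_dd_0=d$ and the $\beta_k$ are the uniform measures on a left F\o lner sequence of $\Gamma_{d_0}$. As $s_{gd}^{-1}gs_d\in\Gamma_{d_0}$, we have $\|\theta_k(gd)-g\theta_k(d)\|_1\to0$. Replacing $m_n(x)$ by $\sum_d m_n(x)(d)\theta_k(d)$ increases the integral in \eqref{reiter} by at most
$$\int_Z\sum_d m_n(x)(d)\,\|\theta_k(gd)-g\theta_k(d)\|_1\,d\mu(x).$$
For fixed $n$, this tends to $0$ as $k\to\infty$. So it suffices to take $k=k(n)$ large.

(c)$\Rightarrow$(a). Let $\lambda_n^x$ witness the amenability of $\mathcal R_f$. Let $s(x,z)$ be the first element of $\Gamma$ taking $z$ to $x$. Let the $\beta_k^z$ be the uniform measures on a left F\o lner sequence of $\Gamma_z$, made Borel in $z$ by always choosing the first suitable finite set. Since $s(gx,z)^{-1}gs(x,z)\in\Gamma_z$, the same estimate applies to $\sum_z\lambda_n^x(z)\,s(x,z)\beta_k^z$.

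(a)$\Rightarrow$(c). Along a subsequence, all integrands in \eqref{reiter} tend to $0$ almost everywhere. Then $m_n(x)$ is asymptotically invariant under $\Gamma_x$, which acts freely on $\Gamma$. So $\Gamma_x$ is amenable. For $z\in\Gamma x$, let $r_x(z)$ be the first of the points $\gamma_1z,\gamma_2z,\dots$ that lies in $[x]_{\mathcal R_f}$. Let $\lambda_n^x$ be the image of $m_n(x)$ under $\gamma\mapsto r_x(\gamma^{-1}x)$. For $x\in Z_g$ we have $r_{gx}=r_x$, hence $\|\lambda_n^{gx}-\lambda_n^x\|_1\le\|m_n(gx)-g\,m_n(x)\|_1$.
\hfill$\blacksquare$

\section{Resampling results for coinduced actions}

From now on, $\Gamma\car(X,\mu)$ is as in Definition \ref{def}, with $\Sigma\ne\Gamma$. We fix a function $f:Z\to[0,1]$ on a non-null set. For $x,y\in X$ and $R\subset I$, let $x[R,y]$ be the point that agrees with $y$ on $R$ and with $x$ elsewhere. Note that
\begin{equation}\label{equiv}
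g(x[R,y])=(gx)[gR,gy].
\end{equation}
In probabilistic statements, $x,y,y'$ are independent points of law $\mu$. A {\it random set of density $t$} contains each $i\in I$ independently with probability $t$, and is independent of all other choices. For such a set $R$ we write $x^t=x[R,y]$. Conditionally on $R$, this point has law $\mu$. For every $B\subset X$,
\begin{equation}\label{cont}
\PP(x\in B,\ x^t\notin B)\to0\quad\text{as }t\to0.
\end{equation}
Indeed, if $B'$ depends only on a finite set $K$ of coordinates, then this probability is at most $2\mu(B\triangle B')+t|K|$.

We say that $J\subset I$ {\it determines $f$ on $B$} if $B\subset Z$ is non-null and there is $h:X_0^J\to[0,1]$ with $f(x)=h(x_J)$ for all $x\in B$. If such a set $B$ exists, we say that $J$ determines $f$ {\it somewhere}.

\begin{lemma}\label{meet}
If $J$ and $J'$ both determine $f$ on $B$, then $J\cap J'$ determines $f$ on a non-null subset of $B$.
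\end{lemma}

{\it Proof.} Write $f(x)=h'(x_{J'})$ on $B$, and put $x'=x[I\setminus J,y]$. Given $x_J$, the points $x$ and $x'$ are independent and have the same law. Hence $\PP(x,x'\in B)\ge\mu(B)^2>0$. On this event, since $x_J=x'_J$,
$$f(x)=f(x')=h'(x_{J\cap J'},y_{J'\setminus J}).$$
Now fix $y$ for which the event holds on a non-null set of $x$.
\hfill$\blacksquare$

\begin{lemma}\label{zeroone}
If $\PP(f(x^{1/k})=f(x))>0$ for some integer $k\ge2$, then some finite set determines $f$ somewhere.
\end{lemma}

{\it Proof.} Colour the points of $I$ uniformly with $k$ colours, independently of each other and of $x,y$. Each colour class $C_l$ is a random set of density $1/k$. Let $E_l$ be the event that
\begin{equation}\label{tail}
f(x[C_l\triangle K_l,y])=f(x)
\end{equation}
for some finite $K_l\subset I$. Given $(x,y)$, this is a tail event of the colouring. Its conditional probability is therefore $0$ or $1$, and by symmetry does not depend on $l$. Hence $\PP(E_1\cap\dots\cap E_k)=\PP(E_1)>0$. By countable additivity and Fubini's theorem, we can fix $K_1,\dots,K_k$, the colouring and $y$ so that all $k$ equalities \eqref{tail} hold for $x$ in a non-null set $B$. Then each of the sets $I\setminus(C_l\triangle K_l)$ determines $f$ on $B$. By Lemma \ref{meet}, their intersection determines $f$ somewhere. Since the $C_l$ cover $I$, this intersection is contained in $K_1\cup\dots\cup K_k$.
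\hfill$\blacksquare$

\medskip

We next treat the functions that are almost surely changed by resampling. Let $D$ be the $\Gamma$-set of all finite subsets of $I$ with at least two elements.

\begin{proposition}\label{noise}
If $\PP(f(x^{1/k})=f(x))=0$ for every integer $k\ge2$, then $f$ has a Reiter sequence on $D$.
\end{proposition}

{\it Proof.} We use the Hoeffding decomposition of $\mathcal H=L^2(X;\ell^2(\mathbb Z))$. For finite $F\subset I$, let $P_F$ be the projection onto $\big(\bigotimes_{i\in F}(L^2(X_0)\ominus\mathbb C1)\big)\otimes\ell^2(\mathbb Z)$. These projections are mutually orthogonal with sum $1$, and $\|P_{gF}\eta\|=\|P_F(\eta\circ g)\|$. The operator $\sum_{F\cap S=\emptyset}P_F$ integrates out the coordinates in $S$. Taking for $S$ a random set of density $1/2$, we get
\begin{equation}\label{half}
\sum_F2^{-|F|}\|P_F\eta\|^2=\EE\,\langle\eta(y[S,y']),\eta(y)\rangle.
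\end{equation}
Also, for $\eta,\eta'$ in the unit ball of $\mathcal H$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{lip}
\sum_F\big|\,\|P_F\eta\|^2-\|P_F\eta'\|^2\big|\le2\|\eta-\eta'\|.
\end{equation}

Fix $t=1/k$ and $n\ge1$, and let $R$ be a random set of density $t$. Define $\xi_n:X\to\ell^2(\mathbb Z)$ by $\xi_n(x)=\delta_{\lfloor2^nf(x)\rfloor}$ on $Z$ and $\xi_n=0$ elsewhere. For $x\in X$ and finite $F\subset I$, put
$$\eta_{x,R}(y)=\xi_n(x[R,y]),\qquad m(x)(F)=\EE_R\|P_F\eta_{x,R}\|^2.$$
So $m(x)$ is a measure on the finite subsets of $I$, of total mass $\PP(x^t\in Z\mid x)\le1$.

\smallskip
{\bf Claim 1.} $\displaystyle\int_{Z_g}\|m(gx)-g\,m(x)\|_1\,d\mu(x)\le\big(8\,\PP(x\in Z_g,\ x^t\notin Z_g)\big)^{1/2}$.
\smallskip

{\it Proof of Claim 1.} As $gR$ has the same law as $R$, we have $m(gx)(gF)=\EE_R\|P_F(\eta_{gx,gR}\circ g)\|^2$. By \eqref{equiv}, $\eta_{gx,gR}(gy)=\xi_n(g(x[R,y]))$. So by \eqref{lip} and Cauchy--Schwarz, the integral is at most
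$$2\Big(\EE\big[1_{Z_g}(x)\,\|\xi_n(g(x^t))-\xi_n(x^t)\|^2\big]\Big)^{1/2}.$$
The squared norm is at most $2$, and it vanishes when $x^t\in Z_g$.
\hfill$\square$

\smallskip
{\bf Claim 2.} $\displaystyle\int_Z\big(1-m(x)(D)\big)\,d\mu(x)\le\PP(x\in Z,\ x^t\notin Z)+2\,\EE\langle\xi_n(x^{t/2}),\xi_n(x)\rangle$.
\smallskip

{\it Proof of Claim 2.} The first term accounts for the defect in the total mass of $m(x)$. The mass of the sets with $|F|\le1$ is at most $2\sum_F2^{-|F|}m(x)(F)$. By \eqref{half}, the integral of this quantity over $X$ equals
$$2\,\EE\langle\xi_n(x^t[R\cap S,y']),\xi_n(x^t)\rangle.$$
Here $x^t$ has law $\mu$ and is independent of $(R,S,y')$, while $R\cap S$ has density $t/2$. So this is the second term.
\hfill$\square$

\smallskip
As $n\to\infty$, the last term in Claim 2 tends to $2\,\PP(f(x^{1/(2k)})=f(x))=0$. Choose $n=n(k)$ that makes it smaller than $1/k$. Define $m_k(x)\in\Prob(D)$ by restricting $m(x)$ to $D$ and placing the missing mass at a fixed element of $D$. Since $Z_g$ and $gZ_g$ lie in $Z$, the integral \eqref{reiter} for $m_k$ is at most the bound of Claim 1 plus twice the bound of Claim 2. By \eqref{cont}, both tend to $0$ as $k\to\infty$.
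\hfill$\blacksquare$

\section{Proof of Theorem \ref{A}}

The hypothesis on $\Sigma<\Gamma$ says that a subgroup fixing two distinct points of $I$ is amenable. The stabilizer of any $F\in D$ contains such a subgroup with finite index. Hence $D$ has amenable stabilizers.

\subsection{Proof that (1) implies (2)}
Let $f:Z\to[0,1]$ be diffuse. By Lemmas \ref{criterion} and \ref{amenable}, it is enough to find a Reiter sequence, on $D$ or on $\Gamma$, for the restriction of $f$ to some non-null set. If no finite set determines $f$ somewhere, then Lemma \ref{zeroone} and Proposition \ref{noise} provide one.

Otherwise, let $F$ be a finite set of least cardinality that determines $f$ somewhere. It is non-empty because $f$ is diffuse. Replacing $f$ by a translate changes $\mathcal R_f$ only by an isomorphism, so we may assume that $o\in F$. After shrinking $Z$, we have $f(x)=h(x_F)$ on $Z$. If $Z_g$ is non-null, then both $F$ and $g^{-1}F$ determine $f$ on $Z_g$. By Lemma \ref{meet} and minimality, $F\cap g^{-1}F=F$. Thus
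\begin{equation}\label{fix}
\mu(Z_g)=0\quad\text{unless }gF=F.
\end{equation}

If $|F|\ge2$, then \eqref{fix} shows that the constant maps $m_n(x)=\delta_F$ form a Reiter sequence on $D$.

Suppose that $F=\{o\}$. Restrict $h$ to the complement $Y\subset X_0$ of its countably many non-null fibres. Since $f$ is diffuse, $x_o\in Y$ for almost every $x\in Z$. Now $h$ is diffuse, and in particular $Y$ contains no atoms. By (1) and Lemmas \ref{criterion} and \ref{amenable}, applied to $\Sigma\car X_0$, there is a Reiter sequence $m_n:Y\to\Prob(\Sigma)$ for $h$. Then $x\mapsto m_n(x_o)$ is a Reiter sequence for $f$ on $\Gamma$. Indeed, for $g\notin\Sigma$ the set $Z_g(f)$ is null by \eqref{fix}. For $g\in\Sigma$, the measure preserving $\Sigma$-equivariant map $x\mapsto x_o$ sends almost all of $Z_g(f)$ into $Z_g(h)$.
\hfill$\blacksquare$

\subsection{Proof that (2) implies (1)}
It suffices to show that every diffuse $h:Y\to[0,1]$, with $Y\subset X_0$ non-null, has a Reiter sequence on $\Sigma$. Solid ergodicity then follows from Lemmas \ref{criterion} and \ref{amenable}. The condition on stabilizers follows from Lemma \ref{amenable} by taking for $h$ an injection of the non-atomic part of $X_0$ into $[0,1]$, if that part is non-null.

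Fix such an $h$. We first check that $\Gamma_x$ is amenable for almost every $x\in X$. If $I$ is finite, then $\Gamma$ is the stabilizer of $I\in D$, so it is amenable. Suppose that $I$ is infinite. As $Y$ has no atoms, the event $(gx)_j=x_j\in Y$ is null whenever $gj\ne j$, by independence. So, almost surely, $\Gamma_x$ fixes each of the infinitely many $j$ with $x_j\in Y$, and is therefore amenable.

The function $f(x)=h(x_o)$, defined on $\{x\mid x_o\in Y\}$, is diffuse. By (2) and Lemmas \ref{criterion} and \ref{amenable}, it has a Reiter sequence $m_n$ on $\Gamma$. Choose $\rho:\Gamma\to\Sigma$ with $\rho(s\gamma)=s\rho(\gamma)$ for all $s\in\Sigma$ and $\gamma\in\Gamma$. For $s\in\Sigma$ we have $Z_s(f)=\{x\mid x_o\in Z_s(h)\}$. Conditional expectation onto $x_o$ is $\Sigma$-equivariant and contracts the $L^1$-norm. Hence
$$a\mapsto\EE[\rho_*m_n(x)\mid x_o=a]$$
is a Reiter sequence for $h$ on $\Sigma$.
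\hfill$\blacksquare$

\end{document}
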